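# A short proof of Keil's theorem on translation invariant quadratic forms in dense sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keil proved a Roth-type theorem for translation invariant quadratic forms, with a density bound $(\log\log N)^{-c}$ in which $c$ does not depend on the form. We give a short proof of the full theorem, with $c=1/145$. It uses no restriction estimates, no higher uniformity norms and no structure theory for matrices of small off-diagonal rank. One further lemma extends the result to all $s\ge 9$, where $s$ is the number of variables.

## 1. Introduction

Let $Q\in\mathbb Z^{s\times s}$ be symmetric, and write $Q(x)=x^TQx$, $\mathbf 1=(1,\dots,1)^T$ and $[N]=\{1,\dots,N\}$. We assume throughout that

$$Q\mathbf 1=0\quad\text{and}\quad Q(x)=0\text{ has a non-singular real solution.}$$

Thus $Q(a\mathbf 1+qx)=q^2Q(x)$, and $Q$ is indefinite. The *off-rank* $r$ of $Q$ is the largest rank of a submatrix whose sets of row and column indices are disjoint. We have $r\ge1$, because a diagonal matrix with $Q\mathbf 1=0$ is zero. Call $A\subset\mathbb Z$ *$Q$-free* if every zero of $Q$ in $A^s$ is constant, that is, a multiple of $\mathbf 1$.

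### Known results

Keil [K1, Theorem 2.2] proved that a $Q$-free set $A\subset[N]$ has $|A|\ll_Q N(\log\log N)^{-c}$, with $c>0$ absolute, provided that $r\ge5$ (which forces $s\ge10$), or that $1\le r\le4$ and $s\ge3r+5$. This covers all $s\ge17$. The exponent given there is $c=2^{-2^{15}}$.

In [K2] he obtained the density bound $(\log N)^{-c}$ for $r\ge5$ and treated $s\ge6$ for $r=1$. Both arguments build on [K1]. Zhao [Z2] refined Keil's results to a wide class of forms in nine variables; here I rely on the description in [Z3]. For dense sets of primes there are results in ten variables under a rank condition [Z3], and in eight variables under a genericity condition [PTZZ].

### What is proved here

**Theorem 1.** *Suppose that $r\ge5$ or $s\ge2r+6$. Then for $N\ge3$, every $Q$-free set $A\subset[N]$ satisfies*
$$|A|\ll_Q N(\log\log N)^{-1/145}.$$

Since $3r+5\ge2r+6$, this contains Keil's theorem. The complete proof is in Sections 2–5. Section 6, which is not needed for Theorem 1, proves the following.

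**Theorem 2.** *The same bound holds whenever $s\ge9$, with no condition on $r$.*

The contribution of this paper is the proof, and I claim no priority for the number nine. There are two new steps.

1. **A minor arc estimate that needs no diagonalisation.** We split the variables into two blocks and sum each block over the fibres of the linear forms through which the blocks interact. The large sieve bounds the interaction, and a count of solutions to one linear equation bounds the fibre sums in mean square. This replaces the partial diagonalisation, the convexity arguments and the restriction theory of [K1, Sections 4–6 and Appendix C].
2. **A dichotomy for the columns of $Q$ itself.** When that estimate does not apply, the equations $Qx=0$ yield a linear system that Parseval's identity can handle. This replaces the use of Gowers's theory in [K1, Section 8 and Appendix B].

Several ideas are borrowed. The density increment and the treatment of linear systems are Roth's [R1, R2]. The use of an off-diagonal block as a bilinear form is due to Liu [L]. Zhao [Z1] combines Cauchy–Schwarz with mean values for quadratic forms in primes, and [LMP] applies the large sieve to similar bilinear forms. From [K1, K2] I take three devices: passing to a linear subsystem, fixing all but boundedly many variables, and deriving the increment from the major arcs alone.

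Beyond elementary linear algebra and number theory, we use two classical theorems.

* **The large sieve** [MV]. If the points $\theta_j$ are $\sigma$-separated modulo 1 and $n$ runs over $H$ consecutive integers, then $\sum_j|\sum_n c_ne(\theta_jn)|^2\le(H+\sigma^{-1})\sum_n|c_n|^2$.
* **Meyer's theorem** [S, Chapter IV]. A non-degenerate indefinite rational quadratic form in at least five variables has a non-trivial rational zero.

We write $e(\theta)=e^{2\pi i\theta}$ and $\mathbb T=\mathbb R/\mathbb Z$. The distance from $\theta$ to $\mathbb Z$ is $\|\theta\|$, and $|w|$ is the maximum norm of a vector $w$. Implied constants depend only on $Q$ unless otherwise stated.

## 2. A dichotomy

The first lemma is a case of the Rado–Horn theorem [H, Ra]. We include a standard proof.

**Lemma 3.** *If every subfamily $T$ of a finite family of vectors satisfies $|T|\le2\operatorname{rank}T$, then the family can be partitioned into two independent subfamilies.*

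*Proof.* We prove more by induction on $|E|$. Let $(v_i)_{i\in E}$ and $(w_i)_{i\in E}$ have rank functions $\lambda$ and $\mu$, with $|T|\le\lambda(T)+\mu(T)$ for all $T\subset E$. We claim that $E$ splits into a part on which the $v_i$ are independent and a part on which the $w_i$ are independent.

Pick $a\in E$, and write $T+a$ for $T\cup\{a\}$. Suppose that $|T|<\lambda(T+a)+\mu(T)$ for all $T\not\ni a$. Taking $T=\emptyset$ shows that $v_a\ne0$. Apply the induction hypothesis to $E\setminus\{a\}$ with the $v_i$ reduced modulo $v_a$, and add $a$ to the first part. The same argument works with the two families interchanged.

If neither argument applies, there are $T_1,T_2\not\ni a$ with
$$|T_1|\ge\lambda(T_1+a)+\mu(T_1),\qquad |T_2|\ge\lambda(T_2)+\mu(T_2+a).$$
Adding these and using the submodularity of rank gives the contradiction
$$|T_1|+|T_2|\ge(\lambda+\mu)\big((T_1\cup T_2)+a\big)+(\lambda+\mu)(T_1\cap T_2)\ge|T_1|+|T_2|+1.\qquad\square$$

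Consider a symmetric integer matrix whose indices are split into two blocks:
$$M=\begin{pmatrix}M_1&B\\B^T&M_2\end{pmatrix},\quad b=\operatorname{rank}B,\quad \rho_1=\operatorname{rank}\begin{pmatrix}M_1\\B^T\end{pmatrix},\quad\rho_2=\operatorname{rank}\begin{pmatrix}B\\M_2\end{pmatrix}.\tag{1}$$
Call $M$ *good* if, for some such splitting, either $b\ge5$, or $b\ge1$ and $\rho_1,\rho_2\ge b+3$. A good matrix has rank at least 5. In the second case this follows from Frobenius's rank inequality, which gives $\operatorname{rank}M\ge\rho_1+\rho_2-b$.

**Lemma 4.** *Under the hypothesis of Theorem 1, one of the following holds.*

**(a)** *$Q$ has a good principal submatrix of order at most 29.*

**(b)** *For some $0\le t\le6$ there are $2t+1$ columns of $Q$ that span a space of dimension $t$, and after any one of them is deleted the rest split into two bases of that space.*

*Proof.* If $r\ge5$, a non-singular off-diagonal $5\times5$ block gives (a). So let $r\le4$, and take any $2r+6$ columns.

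Suppose they cannot be partitioned into two independent sets. By Lemma 3 they contain a minimal set $T$ with $|T|>2\operatorname{rank}T$. For each $i\in T$, minimality gives
$$2\operatorname{rank}T\le|T|-1\le2\operatorname{rank}(T\setminus\{i\})\le2\operatorname{rank}T.$$
So $|T|=2t+1\le14$, where $t=\operatorname{rank}T$. By minimality again, Lemma 3 splits $T\setminus\{i\}$ into two independent sets, and these must be bases. This is (b).

Suppose instead that they split into independent sets $I$ and $J$. While the sizes differ, we can move to the smaller set a column outside its span. So we may assume that $|I|=|J|=r+3$. There is an entry $Q_{ij}\ne0$ with $i\in I$ and $j\notin I$, since otherwise $Q\mathbf 1=0$ would make the columns in $I$ sum to zero.

Let $K$ consist of $I$, $J$, the index $j$, the indices of $|I|$ rows on which the columns in $I$ are independent, and the indices of $|J|$ such rows for $J$. Then $|K|\le4(r+3)+1\le29$. Split the principal submatrix on $K$ into the blocks $I$ and $K\setminus I$. It has $1\le b\le r$ and $\rho_1,\rho_2\ge r+3$, so it is good. $\square$

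## 3. The minor arcs

For $R\ge1$ put
$$\mathfrak M(R)=\{\alpha\in\mathbb T:\ \|q\alpha\|\le R/N^2\text{ for some integer }1\le q\le R\},\qquad\mathfrak m(R)=\mathbb T\setminus\mathfrak M(R).$$
The measure of $\mathfrak M(R)$ is at most $2R^2/N^2$. By Dirichlet's approximation theorem, $\mathfrak m(R)$ is empty if $R\ge N$.

**Lemma 5.** *If $\alpha\in\mathfrak m(R)$ and $F,G:\mathbb Z^b\to\mathbb C$ are supported in $[-CN,CN]^b$, then*
$$\Big|\sum_{u,v}F(u)G(v)e(\alpha\,u\cdot v)\Big|\ll_{b,C}(N^2/R)^{b/2}\|F\|_2\|G\|_2.$$

*Proof.* We have $R<N$. Dirichlet's theorem gives coprime $a,q$ with $1\le q\le N^2/R$ and $|q\alpha-a|\le R/N^2\le1/q$. Since $\alpha\in\mathfrak m(R)$, we have $q>R$.

If $u,u'$ are integers with $0<|u-u'|\le q/2$, then $\|\alpha u-\alpha u'\|\ge1/(2q)$. Cut $[-CN,CN]$ into $O(1+N/q)$ intervals of length at most $q/2$, and apply the large sieve to each. The squared operator norm of the matrix $(e(\alpha uv))_{|u|,|v|\le CN}$ is therefore
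$$\ll(1+N/q)(N+q)=N^2/q+2N+q\ll N^2/R.$$
This is the case $b=1$. The matrix for general $b$ is the $b$-th tensor power of this one, and operator norms multiply. $\square$

Let $M$ be as in (1), with $b\ge1$, block sizes $m$ and $n$, and order $k=m+n$. Let
$$P(x,y)=P_1(x)+2x^TBy+P_2(y),$$
where $P_i$ is any integer polynomial of degree at most 2 whose quadratic part has matrix $M_i$. For functions $g_1,g_2$ bounded by 1 in absolute value, put
$$S(\alpha)=\sum_{x\in[N]^m}\sum_{y\in[N]^n}g_1(x)g_2(y)e(\alpha P(x,y)).$$
In the rest of this section, implied constants depend only on $M$. In particular they do not depend on the weights or on the lower order terms of $P$.

Choosing a basis of the lattice generated by the columns of $2B$, write $2B=U^TV$, where $U$ and $V$ are integer matrices with $b$ rows and rank $b$. Then $\ker U=\ker B^T$. Define the fibre sums
$$F_\alpha(u)=\sum_{x\in[N]^m,\ Ux=u}g_1(x)e(\alpha P_1(x)),\qquad G_\alpha(v)=\sum_{y\in[N]^n,\ Vy=v}g_2(y)e(\alpha P_2(y)),$$
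and set
$$\Phi_1(\alpha)=N^{b-2m}\|F_\alpha\|_2^2,\qquad\Phi_2(\alpha)=N^{b-2n}\|G_\alpha\|_2^2.$$
Since $S(\alpha)=\sum_{u,v}F_\alpha(u)G_\alpha(v)e(\alpha\,u\cdot v)$, Lemma 5 gives our basic inequality:
$$|S(\alpha)|\ll N^kR^{-b/2}\,\Phi_1(\alpha)^{1/2}\Phi_2(\alpha)^{1/2}\qquad(\alpha\in\mathfrak m(R)).\tag{2}$$

Expanding the square gives
$$\|F_\alpha\|_2^2=\sum_{\substack{x,\,x+h\in[N]^m\\Uh=0}}g_1(x+h)\overline{g_1(x)}\,e(\alpha\Delta(x,h)),\tag{3}$$
where
$$\Delta(x,h)=P_1(x+h)-P_1(x)=w\cdot x+c(h),\qquad w=2M_1h,\quad c(h)\in\mathbb Z.$$
The sum (3) has $O(N^{2m-b})$ terms, so $\Phi_1\ll1$. Likewise $\Phi_2\ll1$.

The space $\ker U$ has dimension $m-b$, and $\ker U\cap\ker M_1$ has dimension $m-\rho_1$. Hence the map $h\mapsto w$ on $\ker U$ has rank $\rho_1-b$.

**Lemma 6.** *If $\rho_i\ge b+3$, then $\int_{\mathbb T}\Phi_i(\alpha)\,d\alpha\ll N^{-2}$.*

*Proof.* By symmetry take $i=1$, and put $d=\rho_1-b\ge3$. By orthogonality it suffices to show that $O(N^{2m-b-2})$ of the pairs $(x,h)$ in (3) satisfy $w\cdot x+c(h)=0$.

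Fix $h$. If $w=0$, there are at most $N^m$ choices of $x$. Otherwise, say $|w|=|w_1|>0$. Then $x_1$ is determined by $x_2,\dots,x_m$, and these satisfy
$$w_2x_2+\dots+w_mx_m\equiv-c(h)\pmod{|w_1|}.$$
The proportion of residue vectors that solve this congruence is $0$ or $\gcd(w)/|w|$. Since $|w|\ll N$, there are $O(N^{m-1}\gcd(w)/|w|)$ choices of $x$.

The vectors $w$ lie in a fixed subspace $W$ of dimension $d$, which has $O(X^d)$ integer points of norm at most $X$ for each $X\ge1$. Writing $w=\gamma w'$ with $\gamma=\gcd(w)$, and summing dyadically over $|w'|$, we get
$$\sum_{w\ne0}\frac{\gcd(w)}{|w|}\le\sum_{\gamma\ge1}\ \sum_{\substack{w'\in W\cap\mathbb Z^m\\0<|w'|\ll N/\gamma}}\frac1{|w'|}\ll\sum_{\gamma\ge1}(N/\gamma)^{d-1}\ll N^{d-1}.$$
The last step uses $d\ge3$. Each $w$ arises from $O(N^{m-b-d})$ vectors $h$. So the number of pairs is
$$\ll N^{m-b-d}\big(N^m+N^{m-1}N^{d-1}\big)\ll N^{2m-b-2}.\qquad\square$$

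**Proposition 7.** *If $M$ is good and $R\ge1$, then $\int_{\mathfrak m(R)}|S(\alpha)|\,d\alpha\ll N^{k-2}R^{-1/2}$.*

*Proof.* It suffices to prove this bound for the integral over $\mathfrak M(2R)\setminus\mathfrak M(R)$, and then to sum over $R,2R,4R,\dots$.

If $b\ge5$, then (2) and $\Phi_i\ll1$ give $|S|\ll N^kR^{-5/2}$ on this set, whose measure is $O(R^2/N^2)$.

If $b\ge1$ and $\rho_1,\rho_2\ge b+3$, then (2), Cauchy–Schwarz and Lemma 6 bound the integral by
$$\ll N^kR^{-1/2}\Big(\int_{\mathbb T}\Phi_1\Big)^{1/2}\Big(\int_{\mathbb T}\Phi_2\Big)^{1/2}\ll N^{k-2}R^{-1/2}.\qquad\square$$

## 4. Two standard lemmas

Let $Z(A)$ be the number of zeros of $Q$ in $A^s$. The following bound is classical. We give a proof that avoids the singular series.

**Lemma 8.** *If $\operatorname{rank}Q\ge5$, then $Z([N])\gg N^{s-2}$.*

*Proof.* Put $n=s-2$. By Meyer's theorem, the non-degenerate part of $Q$ splits off a hyperbolic plane over $\mathbb Q$. Diagonalising the complement and clearing denominators, we obtain an injective linear map $\mathbb Z^s\to\mathbb Z^s$ that sends the solutions of
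$$uv=a_1y_1^2+\dots+a_ny_n^2\tag{4}$$
to zeros of $Q$. Here $a_i\in\mathbb Z$ and $D=2a_1a_2a_3\ne0$.

For a prime $p\nmid D$, the ternary form $a_1y_1^2+a_2y_2^2+a_3y_3^2$ takes each value modulo $p$ either $p^2$ or $p^2\pm p$ times. So if $u$ is positive, squarefree and coprime to $D$, then at least $u^{n-2}\varphi(u)$ vectors $y\in[u]^n$ make the right side of (4) divisible by $u$. Each gives a solution with $|v|\ll u$.

Such integers $u$ have positive density, and $u/\varphi(u)$ is bounded on average. Summing over $u\le X$ therefore gives $\gg X^n$ zeros of $Q$ of norm $O(X)$. We may assume that $N$ is large. Take $X$ to be a small multiple of $N$ and translate by $\lceil N/2\rceil\mathbf 1$. $\square$

Let $A\subset[N]$ have density $\delta=|A|/N>0$, and let $f=1_A-\delta$ on $[N]$. For $N^{-1/4}\le\eta\le1/2$, call $A$ *$\eta$-flat* if it has density at most $\delta+\eta$ on every arithmetic progression in $[N]$ with at least $N^{1/4}$ terms.

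**Lemma 9.** *Let $A$ be $\eta$-flat, and let $\psi:[N]\to\mathbb T$. Suppose that for some integer $1\le q\le\sqrt N$ we have $\|\psi(x+q)-\psi(x)\|\ll N^{-1/2}$ whenever $x,x+q\in[N]$. Then*
$$\sum_{x\in[N]}f(x)e(\psi(x))\ll\eta N.$$
*In particular, this bound holds for $\psi(x)=\theta x$, uniformly in $\theta$.*

*Proof.* Let $L=\lceil N^{1/4}\rceil$. As $N\ge16$, each class modulo $q$ has at least $\lfloor\sqrt N\rfloor\ge L$ elements in $[N]$. So we can partition $[N]$ into progressions $\Pi$ of difference $q$ with between $L$ and $2L$ terms. On each of them $e(\psi)$ varies by $O(LN^{-1/2})=O(\eta)$. Hence the sum is at most $\sum_\Pi|\sum_{x\in\Pi}f(x)|+O(\eta N)$ in absolute value. Since $f$ has sum zero, flatness gives
$$\sum_\Pi\Big|\sum_{x\in\Pi}f(x)\Big|=2\sum_\Pi\max\Big(0,\sum_{x\in\Pi}f(x)\Big)\le2\eta N.$$
For $\psi(x)=\theta x$, Dirichlet's theorem supplies $q$. $\square$

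## 5. Proof of Theorem 1

**Proposition 10.** *Suppose that $Q$ satisfies (a) or (b) of Lemma 4. There is $\kappa=\kappa(Q)\in(0,1/2]$ with the following property. Let $A\subset[N]$ have density $\delta>0$, and put $\eta=\kappa\delta^{145}$. If $N\ge\eta^{-4}$ and $A$ is $\eta$-flat, then $A$ is not $Q$-free.*

*Proof.* No implied constant below depends on $\kappa$. In both cases we use the identity
$$\prod_{j=1}^\ell1_A(x_j)-\delta^\ell=\sum_{i=1}^\ell\delta^{i-1}f(x_i)\prod_{j>i}1_A(x_j)\qquad(x\in[N]^\ell).\tag{5}$$
Each summand is a product of $\ell$ functions of one variable, one of which is $f$. Each of these functions is bounded by 1 and has $\ell^1$ norm at most $2\delta N$.

**Case (a).** Let $K$ index a good submatrix, of order $k\le29$. By (5),
$$Z(A)-\delta^sZ([N])=\sum_{i=1}^s\int_{\mathbb T}S_i(\alpha)\,d\alpha,\qquad S_i(\alpha)=\sum_{x\in[N]^s}\delta^{i-1}f(x_i)\prod_{j>i}1_A(x_j)\,e(\alpha Q(x)).$$
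Take $R=\eta^{-2/5}$, so that $1\le R\le\sqrt N$.

Let $\alpha\in\mathfrak M(R)$, and choose $q\le R$ with $\|q\alpha\|\le R/N^2$. Increasing $x_i$ by $q$ changes $Q(x)$ by $q$ times an integer of size $O(N)$. It therefore changes $\alpha Q(x)$ by $O(R/N)=O(N^{-1/2})$ modulo 1. Applying Lemma 9 to the sum over $x_i$ gives $S_i(\alpha)\ll\eta N(\delta N)^{s-1}$, and so
$$\int_{\mathfrak M(R)}|S_i|\ll R^2\eta\,\delta^{s-1}N^{s-2}.$$

On $\mathfrak m(R)$, apply the triangle inequality to the variables outside $K$. For each choice of these variables, the remaining sum has the form considered in Proposition 7. Hence
$$\int_{\mathfrak m(R)}|S_i|\ll(\delta N)^{s-k}N^{k-2}R^{-1/2}.$$

Since $R^2\eta=R^{-1/2}=\eta^{1/5}=\kappa^{1/5}\delta^{29}$, we obtain
$$Z(A)=\delta^sZ([N])+O(\kappa^{1/5}\delta^sN^{s-2}).$$
A good matrix has rank at least 5, so Lemma 8 gives $Z(A)\gg\delta^sN^{s-2}$ if $\kappa$ is small. As $\delta N\ge\eta N\ge N^{3/4}$ and $s\ge5$, it follows that $Z(A)\gg N|A|\ge\kappa^{-4}|A|$. For small $\kappa$ this exceeds the number $|A|$ of constant zeros.

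**Case (b).** Let $T$ index the $2t+1$ columns. If $t=0$, then $Q$ has a zero column. Since $|A|\ge2$, changing that coordinate of a constant zero gives a non-constant zero in $A^s$.

Let $t\ge1$. Restricting the columns to $t$ suitable rows, we get vectors $c_i\in\mathbb Z^t$, for $i\in T$, with the same linear relations as the columns. Put $c_0=-\sum_{i\in T}c_i$, and consider the system
$$c_0z_0+\sum_{i\in T}c_iz_i=0\tag{6}$$
in $2t+2$ variables. Given a solution, set $x_i=z_i$ for $i\in T$ and $x_i=z_0$ otherwise. Then $Qx=Q\cdot(x-z_0\mathbf 1)=0$, so $x$ is a zero of $Q$. It is non-constant unless the $z_i$ with $i\in T$ are all equal. It therefore suffices to find more than $N^2$ solutions of (6) with entries in $A$.

The integer solutions of (6) form a lattice of rank $t+2$ containing the constant vectors. So $\gg N^{t+2}$ of them have entries in $[N]$. By (5), the number with entries in $A$ is $\delta^{2t+2}$ times this count, plus $2t+2$ integrals of the form
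$$\int_{\mathbb T^t}\prod_{i\in T\cup\{0\}}\widehat g_i(c_i\cdot\theta)\,d\theta,\qquad\text{where }\ \widehat g(\beta)=\sum_{x\in[N]}g(x)e(\beta x).$$
Here $|g_i|\le1$, and one of the $g_i$ is $f$.

By (b), the other $2t+1$ indices consist of two bases and one spare index. Bound the factor belonging to $f$ by $O(\eta N)$, using Lemma 9, and bound the spare factor by $N$. For each basis $I$, orthogonality gives
$$\int_{\mathbb T^t}\prod_{i\in I}|\widehat g_i(c_i\cdot\theta)|^2\,d\theta=\prod_{i\in I}\|g_i\|_2^2\le N^t.$$
By Cauchy–Schwarz, each of the integrals is $O(\eta N^{t+2})$. Also $N^2\le\eta N^{t+2}$. The main term is $\gg\delta^{14}N^{t+2}\ge\kappa^{-1}\eta N^{t+2}$. So for small $\kappa$ there are more than $N^2$ solutions. $\square$

*Proof of Theorem 1.* Let $A\subset[N]$ be $Q$-free, of density $\delta>0$, and put $\eta=\kappa\delta^{145}$. If $N\ge\eta^{-4}$, then $A$ is not $\eta$-flat, by Lemma 4 and Proposition 10. So $A$ has density greater than $\delta+\eta$ on a progression with $N'\ge N^{1/4}$ terms. An affine rescaling gives a $Q$-free subset of $[N']$ with that density.

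Densities only increase, so we can repeat this step as long as the current length is at least $\eta^{-4}$. Each step raises the density by at least $\eta$, so there are at most $1/\eta$ steps. Hence
$$N^{4^{-1/\eta}}<\eta^{-4}.$$
Taking logarithms twice gives $\log\log N\ll1/\eta\ll\delta^{-145}$. $\square$

## 6. Nine variables

For Theorem 2 we need one more bound for the functions $\Phi_i$. We use the notation and conventions of Section 3.

**Lemma 11.** *If $\rho_i\ge b+1$ and $1\le R\le2N$, then $\int_{\mathfrak M(R)}\Phi_i\ll N^{-2}R\log^2(2R)$.*

*Proof.* Take $i=1$, fix $q\le R$, and put $H=\lceil N^2/(4R)\rceil$. The function $H^{-2}|\sum_{0\le j<H}e(jq\alpha)|^2$ is at least $1/2$ when $\|q\alpha\|\le R/N^2$. Its Fourier coefficients lie in $[0,1/H]$ and are supported on the integers $jq$ with $|j|<H$. Multiplying (3) by this function and integrating gives
$$\int_{\|q\alpha\|\le R/N^2}\|F_\alpha\|_2^2\,d\alpha\ll\frac R{N^2}\,E_q,$$
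where $E_q$ counts the pairs $(x,h)$ in (3) with $q\mid\Delta$ and $|\Delta|\le qN^2/R$.

Since $\rho_1>b$, some coordinate of $w=2M_1h$, say $w_1$, is a non-zero linear form on $\ker U$. It takes each value for $O(N^{m-b-1})$ vectors $h$.

Fix $h$ and $x_2,\dots,x_m$. There are at most $N$ admissible values of $x_1$. If $w_1\ne0$, write $|w_1|=\gamma\ell$ with $\gamma=\gcd(q,w_1)$. The admissible $x_1$ lie in one class modulo $q/\gamma$ and in an interval of length $2qN^2/(R\gamma\ell)$. Since $R\ell\ll N^2$, there are $O(N^2/(R\ell))$ of them. With $\tau$ the divisor function, we obtain
$$E_q\ll N^{2m-b-2}\Big(N+\sum_{\gamma\mid q}\ \sum_{1\le\ell\ll N}\min\Big(N,\frac{N^2}{R\ell}\Big)\Big)\ll\frac{N^{2m-b}}R\,\tau(q)\log(2R).$$
Now sum over $q\le R$, using $\sum_{q\le R}\tau(q)\ll R\log(2R)$. $\square$

*Proof of Theorem 2.* Apply the partition argument of Lemma 4 to any nine columns. If they cannot be partitioned into two independent sets, then (b) holds and Section 5 applies unchanged.

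Otherwise we may arrange that $|I|=4$ and $|J|=5$, so $\operatorname{rank}Q\ge5$. The same construction of $K$ gives a principal submatrix of order $k\le19$ with $\rho_1=4$, $\rho_2\ge5$ and $1\le b\le4$. For $1\le R<N$ we have
$$\int_{\mathfrak M(2R)}\Phi_i\ll N^{-2}R^{e_i}\log^2(2R).$$
Here $e_i=2$ is always allowed, because $\Phi_i\ll1$. Lemma 11 allows $e_i=1$ if $\rho_i-b\ge1$, and Lemma 6 allows $e_i=0$ if $\rho_i-b\ge3$. So for $b=1,2,3,4$ we may take, respectively,
$$(e_1,e_2)=(0,0),\ (1,0),\ (1,1),\ (2,1).$$
In each case $e_1+e_2=b-1$. By (2) and Cauchy–Schwarz,
$$\int_{\mathfrak M(2R)\setminus\mathfrak M(R)}|S|\ll N^{k-2}R^{-1/2}\log^2(2R).$$
Summing dyadically, Proposition 7 holds for this submatrix with $R^{-1/3}$ in place of $R^{-1/2}$.

Now repeat case (a) of Proposition 10 with $R=\eta^{-3/7}$. The error term becomes
$$\ll\eta^{1/7}\delta^{s-19}N^{s-2}\le\kappa^{1/7}\delta^sN^{s-2},$$
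because $7\cdot19\le145$. The rest of Section 5 is unchanged. $\square$
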